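\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate,hyperref}

\newtheorem{mainresult}{Theorem}
\renewcommand{\themainresult}{\Alph{mainresult}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{op}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Diff}{\mathrm{Diff}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\diag}{\mathrm{diag}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\uu}{\mathrm u}
\newcommand{\st}{\mathrm s}
\newcommand{\Wu}{W^{\mathrm u}}
\newcommand{\Ws}{W^{\mathrm s}}
\newcommand{\loc}{\mathrm{loc}}

\title{A volume criterion for strong pluripotency}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
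A diffeomorphism is strongly pluripotent for a point of a hyperbolic set if, after an arbitrarily small perturbation, a set of positive Lebesgue measure follows the orbit of that point on average. We give a sufficient condition in terms of volume growth along the orbit. It holds near homoclinic tangencies in every dimension, for every unstable index and in every $C^r$ topology, $1\le r\le\infty$. It leads to a necessary and sufficient condition in every Newhouse domain on a surface, and for every horseshoe of a $C^1$-generic diffeomorphism in any dimension. We also show that the wild blender-horseshoe of Kiriki, Nakano and Soma can be embedded so that strong pluripotency holds robustly for the whole blender-horseshoe, with no majority condition.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivations}
For a $C^2$ Axiom A diffeomorphism, finitely many SRB measures describe the time averages of Lebesgue almost every orbit \cite{Bo75}. The richer statistics carried by a horseshoe are invisible, because the horseshoe attracts only a null set. Homoclinic tangencies change this picture. Colli and Vargas \cite{CV01} perturbed an affine horseshoe with a tangency so that an open set follows a chosen itinerary most of the time. Kiriki and Soma \cite{KS17} used this idea to answer Takens' last problem \cite{T08}: wandering domains with historic behavior, that is, with divergent time averages, occur densely in dissipative Newhouse domains on surfaces. See \cite{BB23} for the $C^\infty$ and analytic cases, and \cite{B22,Y26} for higher dimensions.

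Kiriki, Nakano and Soma \cite{KNS24} named the underlying property \emph{pluripotency}. Their main result, Theorem B, concerns a wild blender-horseshoe in dimension at least three and $2\le r<\infty$. It gives $C^r$-robust strong pluripotency for the points whose codes satisfy a majority condition. Soma and Tomizawa \cite{ST26} obtained a $C^1$-robust version. On surfaces, Kiriki, Li, Nakano, Soma and Vargas \cite{KLNSV25} treated the whole horseshoe near the Colli--Vargas model. In the opposite direction, Kiriki, Li, Nakano and Soma \cite{KLNS26} showed that, under extra assumptions on the global dynamics, the blender model is robustly not strongly pluripotent for the whole set.

These results on pluripotency concern neighborhoods of particular models. It was asked in \cite[Subsection 1.6]{KNS24} and \cite{KLNSV25} whether strong pluripotency holds throughout every Newhouse domain, and in \cite{KLNS26} how to characterize the points for which it holds. We approach both questions through volume growth along the prescribed orbit.

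\subsection{Pluripotency and flexible basic sets}
Let $M$ be a closed smooth Riemannian manifold of dimension $d\ge2$. A \emph{basic set} is an infinite, compact, transitive, locally maximal hyperbolic set. A \emph{horseshoe} is a totally disconnected basic set. For a basic set $\Lambda$ of $f$, we write $u$ for the dimension of its unstable bundle, and $\Lambda_g$, $x_g$ for the continuations of $\Lambda$ and $x\in\Lambda$. Let $\delta^n_{y,g}=\frac1n\sum_{j<n}\delta_{g^j(y)}$, and let $d_W$ be the first Wasserstein metric.

\begin{dfn}[pluripotency \cite{KNS24}]
An element $f$ of $\Diff^r(M)$ is \emph{strongly pluripotent} for $x\in\Lambda$ if every $C^r$-neighborhood of $f$ contains some $g$ having a set $D$ of positive Lebesgue measure with
\begin{equation}\label{e_sp}
\lim_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\sup_{y\in D}\dist(g^j(y),g^j(x_g))=0 .
\end{equation}
It is \emph{pluripotent} for $x$ if we only require $d_W(\delta^n_{y,g},\delta^n_{x_g,g})\to0$ for each $y\in D$. It is (strongly) pluripotent for a subset of $\Lambda$ if it is so for each point of that subset.
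\end{dfn}

A \emph{wandering domain} is a non-empty connected open set with pairwise disjoint forward images. It is \emph{contracting} if their diameters tend to zero, and \emph{non-trivial} if the union of the $\omega$-limit sets of its points is not a single periodic orbit.

We measure the growth of $c$-dimensional volume along the orbit of $x$ by
\[
\chi_c(f,x)=\inf_{N\ge1}\ \limsup_{n\to\infty}\frac1{nN}\sum_{j=0}^{n-1}\log\|\wedge^cDf^N(f^j(x))\| .
\]
This does not depend on the metric. If $x$ is generic for an invariant measure, it is the sum of the $c$ largest integrated Lyapunov exponents. In a dominated splitting $E\oplus F$, the bundle $F$ is always the more expanded one, and we allow $E=0$. If $\Lambda$ has such a splitting with $\dim F=c$, then
\begin{equation}\label{e_dom}
\chi_c(f,x)=\limsup_{n\to\infty}\frac1n\log\bigl|\det Df^n|_{F_x}\bigr| .
\end{equation}
We list the multipliers $a_1,\dots,a_d$ of a periodic point by decreasing modulus.

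\begin{dfn}[flexibility]
Let $u<c\le d$. A basic set $\Gamma$ is \emph{$c$-flexible} if the following conditions hold.
\begin{enumerate}[(F1)]
\item $\Gamma$ has a homoclinic tangency: $\Wu(y)$ and $\Ws(y')$ meet non-transversely for some $y,y'\in\Gamma$.
\item For each $i\in\{1,\dots,c-1\}\setminus\{u\}$, there is a periodic point in $\Gamma$ with $a_{i+1}=\overline{a_i}\notin\R$ and no other multiplier of modulus $|a_i|$.
\end{enumerate}
We denote by $\mathcal N^r_c(\Lambda)$ the $C^r$-closure of the set of $g$ near $f$ for which $\Lambda_g$ is contained in a $c$-flexible basic set.
\end{dfn}

When $u=1$ and $c=2$, condition (F2) is empty. In this case a \emph{Newhouse domain} for $\Lambda$ means an open subset of $\mathcal N_2^r(\Lambda)$.

\subsection{The volume criterion}
Our main theorem needs neither a model nor robustness of the tangency.

\begin{mainresult}[sufficient condition]\label{A}
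Let $1\le r\le\infty$, let $\Lambda$ be a basic set of $f\in\Diff^r(M)$, and suppose that $f\in\mathcal N^r_c(\Lambda)$. Then $f$ is strongly pluripotent for every $x\in\Lambda$ with $\chi_c(f,x)<0$. In \eqref{e_sp}, one can take $g$ of class $C^\infty$ and $D$ a contracting non-trivial wandering domain.
\end{mainresult}

For example, if $u=1$ and some iterate of $f$ contracts all two-dimensional areas on $\Lambda$, then one tangency gives strong pluripotency for the whole of $\Lambda$. The next theorem shows that the condition is sharp and settles the borderline case.

\begin{mainresult}[characterization]\label{B}
Let $2\le r\le\infty$, let $\Lambda$ be a horseshoe of $f$, and suppose that $f$ is an interior point of $\mathcal N_c^r(\Lambda)$. Suppose that the chain recurrence class of $\Lambda$ has a dominated splitting $E\oplus F$ with $\dim F=c$, which is no restriction if $c=d$. Then $f$ is strongly pluripotent for $x\in\Lambda$ if and only if
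\begin{equation}\label{e_crit}
\limsup_{n\to\infty}\frac1n\log\bigl|\det Df^n|_{F_x}\bigr|\le0 .
\end{equation}
\end{mainresult}

On surfaces this answers the question of \cite{KNS24,KLNSV25} completely.

\begin{cor}\label{surf}
Let $d=2$ and $2\le r\le\infty$, and let $f$ lie in a Newhouse domain for a horseshoe $\Lambda$. For $x\in\Lambda$, pluripotency, strong pluripotency and the inequality $\limsup\frac1n\log|\det Df^n(x)|\le0$ are equivalent. In particular, $f$ is strongly pluripotent for $\Lambda$ if and only if no periodic orbit in $\Lambda$ expands area.
\end{cor}

For $C^1$-generic diffeomorphisms, no hypothesis on tangencies or multipliers is needed.

\begin{mainresult}[generic characterization]\label{C}
Every $f$ in a residual subset of $\Diff^1(M)$ has the following property. Let $\Lambda$ be any horseshoe of $f$, and let $F$ be the most expanded bundle of the finest dominated splitting on its homoclinic class. Then $f$ is strongly pluripotent for $x\in\Lambda$ if and only if \eqref{e_crit} holds.
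\end{mainresult}

Theorem \ref{A} has the usual statistical consequences. Consider invariant measures on $\Lambda$ for which the sum of the $c$ largest exponents is negative. Taking $x$ generic for one of them makes its continuation a physical measure of $g$. Taking $x$ with empirical measures oscillating between two of them gives a wandering domain with historic behavior. Such points exist by specification \cite{Si74}.

\subsection{Wild blender-horseshoes}
The model of \cite{KNS24}, recalled in Section \ref{S6}, is specified on a few boxes, and its extension $f_0$ to $M$ is left free. It has an expansion rate $\lambda_\uu$ and two central contraction rates $\lambda_0<\lambda_1$. For $x$ in the blender-horseshoe, let $\kappa(x)$ be the lower asymptotic frequency of the symbol $0$ in its forward code. The assumptions of the model give
\[
\kappa_*:=\frac{\log(\lambda_\uu\lambda_1)}{\log(\lambda_1/\lambda_0)}<\frac12 .
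\]
The majority condition of \cite{KNS24} asks for frequency at least $1/2$, asymptotically, in the windows $(n-(3n)^{2/3},n]$. Tiling by such windows shows that it implies $\kappa(x)\ge1/2$.

\begin{mainresult}[full strong pluripotency]\label{D}
Let $d\ge3$, and let $\Lambda$ be the wild blender-horseshoe of the model.
\begin{enumerate}[\rm(1)]
\item There are a smooth extension $f_0$ and a $C^1$-neighborhood $\mathcal O$ of it such that, for every $1\le r\le\infty$, every $f\in\mathcal O\cap\Diff^r(M)$ is strongly pluripotent in the $C^r$ topology for the whole of $\Lambda_f$.
\item For every extension $f_0$ and every $\varepsilon>0$, there is a $C^1$-neighborhood of $f_0$ in which the same holds for $\{x\in\Lambda_f;\ \kappa(x)\ge\kappa_*+\varepsilon\}$.
\item Suppose that $r\ge2$ and that the chain recurrence class of $\Lambda$ for $f_0\in\Diff^r(M)$ has a dominated splitting with $\dim F=2$. Then $f_0$ is strongly pluripotent for $x$ if and only if $\kappa(x)\ge\kappa_*$. No $f$ near $f_0$ is pluripotent for the fixed point with code $\dots111\dots$.
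\end{enumerate}
\end{mainresult}

Each of (1) and (2) strengthens \cite[Theorem B]{KNS24}. Part (1) is consistent with \cite{KLNS26}, where a different extension is used. It shows that the obstruction found there depends on the dynamics outside the blender-horseshoe. Under the stated domination hypothesis, part (3) answers the two questions raised in \cite[Section 2]{KLNS26}.

\subsection{Further discussions and outline of this paper}
For $r\ge2$ and $d\ge3$, our characterization assumes flexibility. We do not know how to derive it from the absence of domination except in the $C^1$ topology.

\begin{op}
Does Theorem \ref{C} hold for $C^r$-generic diffeomorphisms with $r\ge2$?
\end{op}

The proof of Theorem \ref{A} constructs one orbit which follows $x$ on average and has negative Lyapunov exponents. As in \cite{CV01,KS17,KNS24}, long prescribed pieces alternate with short connections, which are closed by infinitely many disjointly supported perturbations. We place these perturbations along arcs of tangency, so no thickness or blender estimates are needed. Such arcs come from the high order tangencies of Gonchenko, Turaev and Shilnikov \cite{GTS07}, extended to all dimensions by Mints and Turaev \cite{MT26}. During each connection we reverse the order of the $c$ leading directions, which turns contraction of $c$-volume into contraction of length. Mixing exponents by exchanging directions is a known $C^1$ technique \cite{BDP03,BV05}. Here it is done with $C^r$-small perturbations along a single non-periodic orbit. The proof of necessity generalizes the area argument of \cite{KLNS26}.

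Section \ref{S2} prepares the arcs, Section \ref{S3} controls derivatives along the connections, and Section \ref{S4} proves Theorem \ref{A}. Theorems \ref{B} and \ref{C} are proved in Section \ref{S5}, and Theorem \ref{D} in Section \ref{S6}. Appendix \ref{App} proves the case of \cite[Theorem 1]{MT26} that we need.

\section{Base points and gates}\label{S2}

In this section we make the finitely many preliminary perturbations needed for Theorem \ref{A}. The final map will be smooth, so we may assume $r<\infty$.

Fix a $C^r$-neighborhood $\mathcal U$ of $f$. Since $\chi_c(f,x)<0$, there are $N_0$ and $\chi>0$ such that $\varphi_g=N_0^{-1}\log\|\wedge^cDg^{N_0}\|$ satisfies
\begin{equation}\label{e_neg}
\limsup_{n\to\infty}\frac1n\sum_{j=0}^{n-1}\varphi_g(g^j(x_g))<-\chi
\end{equation}
for $g=f$. After shrinking $\mathcal U$, this holds for all $g\in\mathcal U$. Take $g\in\mathcal U$ with a $c$-flexible basic set $\Gamma\supset\Lambda_g$. All perturbations below stay in $\mathcal U$, and we keep the names $g$ and $\Gamma$.

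\subsection{Linear charts and transition maps}
Call a periodic point of a smooth map \emph{good} if its multipliers satisfy the following conditions: they are simple and non-resonant, their moduli are distinct apart from conjugate pairs, and the arguments of these pairs form a Diophantine rotation vector. These conditions have full measure, so a small local perturbation achieves them.

Given finitely many good points in $\Gamma$, let $\pi$ be an even common multiple of their periods. By Sternberg's theorem \cite{St58}, each of them, say $q$, has a smooth chart in which $g^\pi$ is linear:
\[
A_q=|A_q|R_q .
\]
Here $|A_q|$ is diagonal with positive non-increasing entries, and $R_q$ rotates the coordinate planes belonging to conjugate pairs. The centralizer $Z_q$ of $|A_q|$ consists of block diagonal matrices with blocks of size one or two. Let $\mathbb T_q\subset Z_q$ be the torus of rotations in the blocks of size two. By the Diophantine condition, there is $a>0$ such that
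\begin{equation}\label{e_dio}
\{R_q^j;\ m\le j\le2m\}\ \text{ is $O(m^{-a})$-dense in }\mathbb T_q .
\end{equation}
We take $a\le1$ and write the coordinates as $(\xi,\eta)\in\R^u\times\R^{d-u}$. Chart domains are products of balls, and $A_q=(A_\uu,A_\st)$.

An orbit going from the orbit of $q$ to that of $q'$ has an \emph{exit point} $(\xi_0,0)$ in the chart at $q$ and a later \emph{entrance point} $(0,\eta_0)$ in the chart at $q'$. The iterate $G=(G^\uu,G^\st)$ of $g$ between neighborhoods of these points is its \emph{transition map}.

Suppose that finitely many distinct orbits of this kind are given. Shrink the charts so that each orbit has a point outside the closures of the first $\pi$ iterates of the chart domains, and then choose exit and entrance points. That point is isolated in the union of the orbits. Composing $g$ with a diffeomorphism supported in a small fixed ball around it gives the following principle.
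\begin{enumerate}[(S)]
\item Near its exit point, each $G$ can be replaced by any sufficiently $C^r$-close smooth map. This does not affect the charts or the other transition maps, and the perturbation of $g$ tends to zero with that of $G$.
\end{enumerate}

\subsection{Base points}
We need one good point with real multipliers, and one for each rotation in (F2).

\begin{lem}\label{base}
After a small perturbation, $g$ is smooth and $\Gamma$ contains the following good points.
\begin{enumerate}[\rm(1)]
\item For each $i\in\{1,\dots,c-1\}\setminus\{u\}$, a point $q_i$ with $a_{i+1}=\overline{a_i}\notin\R$.
\item A point $p$ with real multipliers and $\log|a_u|/\log|a_{u+1}|$ irrational, whose orbit has a homoclinic tangency.
\end{enumerate}
\end{lem}

\begin{proof}
Let $y_*$ be a point of tangency of $\Gamma$. It lies outside $\Gamma$, and its orbit accumulates only on $\Gamma$. Fix a closed ball $V$ around $y_*$ which misses $\Gamma$ and the rest of this orbit. The perturbations in the next two paragraphs can be made as small as we like after $V$ is fixed.

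Make $g$ smooth, and make the points $q_i$ of (F2) and some periodic point $q\in\Gamma$ good. Let $T$ be the derivative of the transition map of a homoclinic orbit of $q$ in $\Gamma$. By (S), we may assume $T=\nu^-B\nu^+$, where $\nu^-$ and $\nu^+$ are block lower and block upper unipotent, and $B\in Z_q$ has non-conformal blocks of size two. Choose $R\in\mathbb T_q$ such that these blocks of $RB$ are symmetric. Each of them then has real eigenvalues of different moduli. For large $m$, the set $\Gamma$ contains a periodic point $p_m$ which follows the homoclinic orbit once and has return derivative $A_q^mT_m$, with $T_m\to T$. Let $m\to\infty$ along a sequence with $R_q^m\to R$. For $1\le j<d$,
\[
\|\wedge^j|A_q|\|^{-m}\wedge^j(A_q^mT_m)\longrightarrow\Pi_j\wedge^j(RT),
\]
where $\Pi_j$ is the coordinate projection onto the top eigenspace of $\wedge^j|A_q|$. This eigenspace has dimension two if $(j,j+1)$ is a block, and dimension one otherwise. The unipotent factors do not affect the non-zero eigenvalues of the limit, which are those of $\wedge^j(RB)$ on this eigenspace. Hence the limit has a simple eigenvalue of strictly largest modulus. So does $\wedge^j(A_q^mT_m)$, for every $j$, when $m$ is large.

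The multipliers of $p=p_m$ therefore have distinct moduli and are real. A further local perturbation makes $p$ good and gives the irrationality condition.

The invariant manifolds of the orbit of $p$ are dense in those of $\Gamma$, and local invariant manifolds vary continuously in the $C^1$ topology. Thus the unstable and stable manifolds of this orbit contain points close to $y_*$, with tangent spaces close to the original ones at $y_*$. The backward iterates of the first point and the forward iterates of the second avoid $V$. Composing $g$ with a map supported in $V$, affine near $y_*$ and close to the identity, creates the tangency.
\end{proof}

We call $p$ and the $q_i$ the \emph{base points}.

\subsection{Gates}
Let $N^-$ and $N^+$ be the groups of lower and upper unipotent triangular matrices. We identify permutations with their matrices and write $\tau_i$ for the transposition $(i,i+1)$.

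\begin{dfn}[gate]
A \emph{gate} from a base point $q$ to a base point $q'$ is a smooth embedded arc $\gamma:[0,1]\to\Wu_\loc(q)$ with a transition map $G$ such that $G\circ\gamma$ lies in $\Ws_\loc(q')$ and
\begin{equation}\label{e_gate}
DG(\gamma(t))=n^-(t)\,\Sigma(t)\,n^+(t).
\end{equation}
Here $n^\pm(t)\in N^\pm$ are continuous in $t$, and $\Sigma(t)$ is $\tau_u$ times an invertible diagonal matrix. We call $G\circ\gamma$ the \emph{entrance arc}.
\end{dfn}

\begin{prop}\label{gates}
After a small perturbation, there are a gate from $p$ to $p$ and, for each $i$, gates from $p$ to $q_i$ and from $q_i$ to $p$. Their entrance arcs are pairwise disjoint, and their union $I$ is disjoint from the compact set $K=\Gamma\cup\bigcup_{n\ne0}g^n(I)$.
\end{prop}

\begin{proof}
Proposition \ref{arc} gives an arc contained in both invariant manifolds of the orbit of $p$. Its points are tangencies, so it misses $\Gamma$. After shortening, it is also disjoint from its iterates. Choose disjoint subarcs, one for each required gate.

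Near a subarc, the unstable manifold is a $C^r$-limit of discs in the unstable manifold of the orbit of any base point $q$. The backward iterates of these discs stay away from the arc. The same holds for the stable manifold of any $q'$ and forward iterates. Each of the two discs contains an arc $C^r$-close to the subarc, and a small local perturbation sends the first arc to the second. This gives arcs $\gamma$ with $G\circ\gamma\subset\Ws_\loc(q')$.

It remains to arrange \eqref{e_gate}. Put $T=DG(\gamma(0))$ and $v=\gamma'(0)$, and let $\Delta_j$ denote the $j$th leading principal minor. The existence of the arc forces $\Delta_u(DG(\gamma(t)))=0$ for all $t$. By (S), two operations preserve the existence of an arc.
\begin{itemize}
\item Adding to $G$ a small term which vanishes on $\gamma$ replaces $T$ by any nearby $T'$ with $T'v=Tv$.
\item We may compose $G$ on both sides with linear maps near the identity, centered at the exit and entrance points and preserving $\R^u\times0$ and $0\times\R^{d-u}$. This moves $v$ and $Tv$ freely in these subspaces.
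\end{itemize}
Use the first operation to make the upper left $u\times u$ block of corank one. Its kernel then varies continuously on $\{\Delta_u=0\}$, so the two operations reach every matrix of this set near $T$.

The set $\{\Delta_u=0\}$ is a polynomial image of a vector space and contains $\tau_u$. Hence the condition that $\Delta_j\ne0$ for all $j\ne u$ is dense in it. We arrange this condition at $t=0$, and along the whole arc by shortening. Gaussian elimination now reduces $DG(\gamma(t))$ to a block diagonal matrix with a single block of size two, in position $(u,u+1)$. This block has the form
\[
\begin{pmatrix}0&b_1\\b_2&b_3\end{pmatrix}
=\begin{pmatrix}1&0\\b_3/b_1&1\end{pmatrix}\begin{pmatrix}0&b_1\\b_2&0\end{pmatrix},
\]
which proves \eqref{e_gate}. The initial points of the arcs lie on distinct orbits outside $\Gamma$, and the iterates of the arcs converge uniformly to base orbits. Shortening once more gives the last assertion.
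\end{proof}

\section{Steering of flags}\label{S3}

We show that a fixed sequence of gates can reverse the $c$ leading directions, using corrections that tend to zero as the time spent near base points grows. From now on, $C>0$ and $0<\theta<1$ denote constants which may change from line to line but do not depend on the parameters $m$ and $k$.

\subsection{Passages near base points}
For an invertible matrix $X$, let $[X]$ be the full flag whose $j$th member is spanned by the first $j$ columns. Let $w_0$ reverse $\{1,\dots,d\}$, and let $w_c$ reverse $\{1,\dots,c\}$ and fix the other indices. The stabilizers of $[\id]$ and $[w_0]$ are the upper and the lower triangular matrices. Two flags at distance $\varepsilon$ differ by an orthogonal map within $C\varepsilon$ of the identity.

\begin{lem}\label{pass}
Let $q$ be a base point and $w$ a permutation. Let $w'=w$ or, if $q=q_i$, let $w'=\tau_iw$. For $n^\pm$ in bounded subsets of $N^\pm$ and large $m$, there are $j\in[m,2m]$ and a flag $\phi$ with
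\[
\dist(\phi,n^-[w])=O(m^{-a}),\qquad \dist(A_q^j\phi,n^+[w'])=O(m^{-a}).
\]
If $q=p$, one can take $j=m$, and it suffices that $\|n^\pm\|\le m^C$.
\end{lem}

\begin{proof}
Put $A=A_q$ and write $n^\pm=\nu^\pm z^\pm$, with $\nu^\pm$ block unipotent and $z^\pm\in Z_q$. Both $A^j\nu^-A^{-j}$ and $A^{-j}\nu^+A^j$ tend to the identity exponentially fast.

The flags $z^-[w]$ and $z^+[w']$ lie in the orbit $Z_q[w]$. The torus $\mathbb T_q$ acts transitively on this orbit, because the stabilizer of $[w]$ contains a triangular subgroup of each block. The matrix $|A|$ fixes the orbit pointwise. By \eqref{e_dio}, we can choose $j$ such that $A^jz^-[w]=R_q^jz^-[w]$ is $O(m^{-a})$-close to $z^+[w']$. Set
\[
\phi=\nu^-(A^{-j}\nu^+A^j)z^-[w].
\]
Then $A^j\phi=(A^j\nu^-A^{-j})\nu^+A^jz^-[w]$, and both estimates follow. For $q=p$ there is no rotation to choose, and the errors are at most $m^C\theta^m$.
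\end{proof}

\begin{lem}\label{generic}
For large $m$, every flag is $O(1/m)$-close to a flag $n^-[\id]$ and to a flag $n^+[w_0]$, where $n^\pm\in N^\pm$ and $\|n^\pm\|\le m^C$.
\end{lem}

\begin{proof}
Write the flag as $[X]$ with $X$ orthogonal. The product of the leading principal minors of $X+\varepsilon\,\id$ is a monic polynomial in $\varepsilon$ of fixed degree. For some $\varepsilon\in[0,1/m]$ its modulus is at least $m^{-C}$, and hence the same kind of bound holds for each minor. The entries of the lower unipotent factor of $X+\varepsilon\,\id$ are ratios of minors with these denominators. This proves the first assertion. The second follows from $w_0N^-w_0=N^+$.
\end{proof}

\subsection{The route}
The involutions $\tau_u$ and $\tau_u\tau_i\tau_u$, with $i\in\{1,\dots,c-1\}\setminus\{u\}$, generate all permutations of $\{1,\dots,c\}$. Write $w_c$ as a product of them and read it from right to left. Replace each $\tau_u$ by the gate from $p$ to $p$, and each $\tau_u\tau_i\tau_u$ by the two gates from $p$ to $q_i$ and back. Add the gate from $p$ to $p$ at both ends.

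We call the resulting sequence the \emph{route} and number its gates $0,\dots,N$. Let $A_\nu$ be the linear map at the base point between gates $\nu-1$ and $\nu$.

\begin{prop}\label{steer}
Let $m$ be large, and choose a point on each gate of the route. There are integers $j_1,\dots,j_N\in[m,2m]$ with the following property. Let $T_\nu$ be matrices $O(m^{-a})$-close to the derivatives of the transition maps at these points, and let $X,Y$ range over a compact set of invertible matrices. Then there are $Q_\nu=\id+O(m^{-a})$ such that
\[
R=Q_NT_NA_N^{j_N}\cdots Q_1T_1A_1^{j_1}Q_0T_0
\]
satisfies $Y^{-1}RX=Lw_cU$. Here $L$ is lower triangular, $U$ is upper triangular, and $\|L^{\pm1}\|,\|U^{\pm1}\|\le e^{Cm}$.
\end{prop}

\begin{proof}
In this proof, ``close'' means $O(m^{-a})$-close. By Lemma \ref{generic}, $T_0[X]$ is close to some $n^-_*[\id]$, and $T_N^{-1}[Yw_0]$ is close to some $n^+_*[w_0]$, with $\|n_*^\pm\|\le m^C$.

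By \eqref{e_gate}, the derivative at an inner gate maps $(n^+)^{-1}[w]$ to $n^-[\tau_uw]$ for every $w$. Follow the route, starting with $w=\id$. At each passage apply Lemma \ref{pass}, keeping $w$ at $p$ and replacing it by $\tau_iw$ at $q_i$. The last passage has $w=w_c$. We obtain integers $j_\nu$ and flags $\phi_\nu$ such that:
\begin{itemize}
\item $\phi_1$ is close to $T_0[X]$;
\item $\phi_{\nu+1}$ is close to $T_\nu A_\nu^{j_\nu}\phi_\nu$ for $1\le\nu<N$;
\item $A_N^{j_N}\phi_N$ is close to $n_*^+[w_c]$.
\end{itemize}
The first and last passages are at $p$, so $j_1=j_N=m$. Thus all the $j_\nu$ depend only on $m$ and the chosen points.

Choose $Q_0,\dots,Q_{N-1}$ to make the first two relations exact. Write $A_N^{j_N}\phi_N=n'[w_c]$, where $n'$ is an orthogonal matrix close to the identity times $n_*^+$. Since $T_Nn'[w_0]$ is close to $[Yw_0]$, we can choose $Q_N$ with $Q_NT_Nn'[w_0]=[Yw_0]$. Then $L=Y^{-1}Q_NT_Nn'$ fixes $[w_0]$, so it is lower triangular. Moreover $Y^{-1}RX[\id]=L[w_c]$, so $U=w_c^{-1}L^{-1}Y^{-1}RX$ is upper triangular. Finally, $\|L^{\pm1}\|\le m^C$ and $\|R^{\pm1}\|\le e^{Cm}$.
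\end{proof}

\section{Construction of contracting wandering domains}\label{S4}

This section proves Theorem \ref{A}. We first fix all points of the desired orbit, then choose the derivatives of the perturbation, and finally thicken the orbit to an open set.

\subsection{Orbit segments}
Let $\ell$ be the number of mixing components of $\Gamma$, and let $\Gamma_0$ be the one containing $p$. Note that $\ell$ divides $\pi$. Choose $s\ge0$ with $g^s(x_g)\in\Gamma_0$, and put
\[
m_k=\lceil e^{\sqrt k}\rceil,\qquad s_k=s+\ell\sum_{i=1}^km_i^2 .
\]
Then $m_k$ grows faster than every power of $k$, and
\begin{equation}\label{e_growth}
m_{k+1}^2+\sum_{i\le k+1}m_i=o(s_k).
\end{equation}

Fix a large $k_0$. For each $k\ge k_0$, the \emph{$k$th block} consists of $\ell$ successive copies of the route. Number the gate crossings of all blocks consecutively by $\nu=1,2,\dots$, so that $\nu\le Ck$ in the $k$th block. At the $\nu$th crossing, use the point of the gate with parameter $1/\nu$, and let $P_\nu$ be its entrance point. For a small constant $b>0$, the balls $V_\nu$ of radius $b\nu^{-2}$ about $P_\nu$ are pairwise disjoint and miss a fixed neighborhood of $K$. We join consecutive crossings by segments of $g$-orbits.

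\smallskip
\noindent\emph{Within a block.} Let $P_\nu=(0,\eta)$, and let $(\xi,0)$ be the next exit point, in the same chart. Let $j$ be the integer given by Proposition \ref{steer} with $m=m_k$; between two copies of the route, let $j=m_k$. The orbit of $(A_\uu^{-j}\xi,\eta)$ reaches $(\xi,A_\st^j\eta)$ after $\pi j$ steps and then follows the transition map. It starts $O(\theta^{m_k})$-close to $P_\nu$ and ends $O(\theta^{m_k})$-close to $P_{\nu+1}$.

The duration of the block, from its first exit to its last entrance, is $O(m_k)$. It is divisible by $\ell$, because each transition time occurs a multiple of $\ell$ times. We schedule the block to end at time $s_k$.

\smallskip
\noindent\emph{Between blocks $k$ and $k+1$.} Put $m=m_k$. By mixing and local product structure, any $y,y'\in\Gamma_0$ are joined by an orbit in $\Gamma$ of length $\pi m$, up to errors $O(\theta^m)$ at the ends. Starting at time $s_k$, concatenate the following pieces:
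\begin{enumerate}[(i)]
\item $\pi m$ steps of the orbit of the last entrance point of block $k$;
\item an orbit of length $\pi m$ joining $p$ to $g^{s_k+2\pi m}(x_g)$;
\item the orbit of $x_g$, until $2\pi m$ steps before block $k+1$ begins;
\item an orbit of length $\pi m$ joining the point reached to $p$;
\item the $\pi m$ steps preceding the first exit point of block $k+1$, and then its transition.
\end{enumerate}
The divisibility noted above ensures that both ends of (iii) lie in $\Gamma_0$. This pseudo-orbit has jumps $O(\theta^m)$. It lies in a shadowing neighborhood of $\Gamma$, except for a bounded number of initial and final steps, which contain no jumps. By Lipschitz shadowing \cite{Pi99}, a true orbit segment stays $O(\theta^m)$-close to it.

\smallskip
In both cases, all interior points of the segment are exponentially close to $K$. For large $k_0$, they avoid every ball $V_\nu$.

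\subsection{The perturbation}
Let $y_\nu$ be the end of the segment arriving near $P_\nu$, with $y_1=P_1$, and let $y'_\nu$ be the start of the next segment. Let $\psi$ be a smooth bump function supported in the open unit ball and equal to $1$ on the ball of radius $1/2$. Given matrices $Q_\nu=\id+O(m_k^{-a})$, define, in the chart containing $P_\nu$,
\[
h(y)=y+\psi\Bigl(\frac{y-P_\nu}{b\nu^{-2}}\Bigr)\bigl(y_\nu'-y_\nu+(Q_\nu-\id)(y-y_\nu)\bigr)\qquad(y\in V_\nu).
\]
Put $h=\id$ elsewhere. For each $n$, the $C^n$-norm of $h-\id$ on $V_\nu$ is $O(k^{2n}m_k^{-a})$, which tends to zero. Hence $h$ is smooth, and for large $k_0$ the map $\widehat g=h\circ g$ is a diffeomorphism in $\mathcal U$. It agrees with $g$ near $\Gamma$, so $x_{\widehat g}=x_g$.

We have $h(y_\nu)=y'_\nu$ and $Dh(y_\nu)=Q_\nu$. The segments therefore form an orbit $(z_n)$ of $\widehat g$, which we extend backward to time $0$. From the first block on, its points do not depend on the $Q_\nu$. By (iii) and \eqref{e_growth},
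\begin{equation}\label{e_follow}
\frac1n\sum_{j=0}^{n-1}\dist(z_j,\widehat g^{\,j}(x_{\widehat g}))\longrightarrow0 .
\end{equation}

\subsection{Choice of the derivatives}
Set $Q_\nu=\id$ in the first $\ell-1$ copies of the route in every block. Let $s_k'$ be the time of the first exit in the last copy in block $k$, and put
\[
R_k=D\widehat g^{\,s_k-s_k'}(z_{s_k'}),\qquad H_k=D\widehat g^{\,s'_{k+1}-s_k}(z_{s_k}).
\]
The maps $H_k$ are already determined, while $R_k$ has the form in Proposition \ref{steer}. We choose $R_k$ inductively, together with centered ellipsoids $\mathcal E_k\subset T_{z_{s'_k}}M$ whose semi-axes satisfy
\[
\rho_1^{(k)}\ge\dots\ge\rho_c^{(k)}=\dots=\rho_d^{(k)}.
\]

Let $\mathcal E_{k_0}$ be the unit ball. Suppose that $\mathcal E_k$ is given, and write $\rho_i=\rho_i^{(k)}$. Let $b_1\ge\dots\ge b_d$ be the singular values of $H_k$. Apply Proposition \ref{steer}, taking for $X$ an orthonormal basis of axes of $\mathcal E_k$, and for $Y$ an orthonormal basis of right singular vectors of $H_k$. In the basis of left singular vectors, $H_kR_k\mathcal E_k$ is the image of the unit ball under
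\[
\diag(b_i)\,Lw_cU\,\diag(\rho_i)=L'\,\diag(b_i)\,w_c\,\diag(\rho_i)\,U'.
\]
Here $L'_{ij}=L_{ij}b_i/b_j$ and $U'_{ij}=U_{ij}\rho_j/\rho_i$. By triangularity, $|L'_{ij}|\le|L_{ij}|$ and $|U'_{ij}|\le|U_{ij}|$. So $2\|L'\|\|U'\|\le e^{C_0m_k}$ for a constant $C_0>0$.

The singular values of $\diag(b_i)w_c\diag(\rho_i)$ are $\rho_ib_{c+1-i}$ for $i\le c$, and $\rho_ib_i$ for $i>c$. The latter are at most $\rho_cb_c$, and hence at most each of the former. Define $\mathcal E_{k+1}$ to have the same axis directions as $H_kR_k\mathcal E_k$, with its first $c$ semi-axes equal to the numbers
\[
e^{C_0m_k}\rho_ib_{c+1-i}\qquad(1\le i\le c)
\]
in decreasing order, and the others equal to the $c$th. Then
\begin{gather}
H_kR_k\mathcal E_k\subset\tfrac12\mathcal E_{k+1},\qquad \rho_c^{(k+1)}\ge b_c\rho_c^{(k)},\label{e_incl}\\
\prod_{i\le c}\rho_i^{(k+1)}=e^{cC_0m_k}\|\wedge^cH_k\|\prod_{i\le c}\rho_i^{(k)},\label{e_vol}\\
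\rho_1^{(k+1)}/\rho_c^{(k+1)}\le\max\bigl\{\rho_1^{(k)}/\rho_c^{(k)},\ b_1/b_c\bigr\}.\label{e_ecc}
\end{gather}
The last inequality holds because $\rho_i$ is non-increasing and $b_{c+1-i}$ is non-decreasing in $i$. This completes the definition of $\widehat g$.

\subsection{Proof of Theorem \ref{A}}
Subadditivity gives, for every $y$ and $n$,
\[
\log\|\wedge^cD\widehat g^{\,n}(y)\|\le\sum_{j<n}\varphi_{\widehat g}(\widehat g^{\,j}(y))+C .
\]
Apply this to each $H_i$. By \eqref{e_neg}, \eqref{e_growth} and \eqref{e_follow},
\[
\sum_{k_0\le i<k}\log\|\wedge^cH_i\|\le-\chi s_k+o(s_k).
\]
Each $H_i$ with $i\le k$ involves $O(m_{k+1}^2)=o(s_k)$ iterates. Thus \eqref{e_ecc} gives $\rho_1^{(k)}/\rho_c^{(k)}\le e^{o(s_k)}$. Together with \eqref{e_incl} and \eqref{e_vol}, this yields
\begin{equation}\label{e_size}
\rho_1^{(k)}\le e^{-\chi s_k/c+o(s_k)},\qquad \rho_c^{(k+1)}\ge e^{-o(s_k)}\rho_1^{(k)}.
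\end{equation}

Put $n_k=s'_{k+1}-s'_k=o(s_k)$. Since $\widehat g$ is $C^2$, in exponential coordinates along the orbit the map $\widehat g^{\,n_k}$ differs from its derivative $H_kR_k$ by at most $e^{Cn_k}|v|^2$ at any $v$ with $|v|\le e^{-Cn_k}$. By \eqref{e_size}, there is $k_1$ such that, for $k\ge k_1$, this applies to all $v\in\mathcal E_k$ and the error is at most $\rho_c^{(k+1)}/2$. By \eqref{e_incl},
\[
\widehat g^{\,n_k}(\exp\mathcal E_k)\subset\exp\mathcal E_{k+1}\qquad(k\ge k_1).
\]
Let $D=\widehat g^{\,-s'_{k_1}}(\exp\operatorname{Int}\mathcal E_{k_1})$. This is a connected open set containing $z_0$. For $s'_k\le n\le s'_{k+1}$, we have $\diam\,\widehat g^{\,n}(D)\le Ce^{Cn_k}\rho_1^{(k)}$, which tends to zero. Hence \eqref{e_follow} implies \eqref{e_sp} for $\widehat g$.

The $\omega$-limit set of $z_0$ contains the point with parameter $0$ on the entrance arc from $p$ to $p$. The forward orbit of this point avoids the balls $V_\nu$ and converges to the orbit of $p$, so the point is not periodic. If $\widehat g^{\,i}(D)$ met $\widehat g^{\,j}(D)$ for some $i\ne j$, then $\dist(z_{n+i},z_{n+j})\to0$, and every $\omega$-limit point of $z_0$ would be periodic. Thus $D$ is a contracting non-trivial wandering domain. \qed

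\section{Proofs of Theorems \ref{B} and \ref{C}}\label{S5}

We first prove that \eqref{e_crit} is necessary. We then reduce the case of equality to Theorem \ref{A}.

\subsection{The obstruction}
The next proposition assumes no tangency.

\begin{prop}\label{obstr}
Let $r\ge1$, and suppose that the chain recurrence class of a basic set $\Lambda$ has a dominated splitting $E\oplus F$. If $f$ is strongly pluripotent for $x\in\Lambda$, then \eqref{e_crit} holds. If $E=0$ or $x$ is a fixed point, pluripotency is enough.
\end{prop}

\begin{proof}
Suppose first that $E=0$, and let $g,D$ be as in the definition of pluripotency. For $y\in D$,
\[
\tfrac1n\log|\det Dg^n(y)|-\tfrac1n\log|\det Dg^n(x_g)|\longrightarrow0.
\]
By Egorov's theorem, the convergence is uniform on a subset of positive measure. The images of that subset have bounded volume, so $\limsup\frac1n\log|\det Dg^n(x_g)|\le0$. Letting $g\to f$ proves the claim.

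Now let $E\ne0$ and $c=\dim F$. Use an adapted metric \cite{Go07}, and extend the bundles and the function $J=\log|\det Df|_F|$ continuously to a neighborhood of the class. Fix $\varepsilon>0$. There are a narrow cone field $\mathcal C$ around $F$ and a compact neighborhood $W$ of the class such that every $g$ sufficiently $C^1$-close to $f$ has these properties:
\begin{itemize}
\item $Dg$ maps $\mathcal C$ strictly into itself along orbits in $W$;
\item $\log|\det Dg|_P|\ge J(y)-\varepsilon$ for $y\in W$ and every $c$-plane $P\subset\mathcal C_y$;
\item the chain recurrence class of $\Lambda_g$ lies in $\operatorname{Int}W$;
\item $|J(g^j(x_g))-J(f^j(x))|\le\varepsilon$ for all $j$.
\end{itemize}
In both remaining cases, we have such a $g$ and a set $D$ of positive measure with
\begin{equation}\label{e_point}
\frac1n\sum_{j<n}\dist(g^j(y),g^j(x_g))\longrightarrow0\qquad(y\in D).
\end{equation}
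For $y\in D$, the set $\omega(y)$ is chain transitive and meets $\Lambda_g$, so it lies in $\operatorname{Int}W$. Pass to a subset of $D$ of positive measure, and replace $D$ and $x$ by iterates. We may then assume that \eqref{e_point} is uniform and that $g^j(D)\subset W$ for all $j\ge0$.

Choose $\rho>0$ so small that the cone invariance also holds for chords $\exp_y^{-1}(y')$ of length at most $\rho$. By Fubini's theorem, there is a small $c$-disc $\Delta$, with all tangent planes and chords in $\mathcal C$, such that $\mathrm{vol}_c(D\cap\Delta)>0$.

Fix a finite Borel partition of $M$ into sets of diameter less than $\rho$. For $y\in D\cap\Delta$, record the times $j\le n$ with $\dist(g^j(y),g^j(x_g))>\rho/2$, and the partition element containing $g^j(y)$ at each of them. There are uniformly $o(n)$ such times, and hence $e^{o(n)}$ possible records.

Let $Y$ be the set of points with a given record. Then $\diam\,g^j(Y)\le\rho$ for all $j\le n$. By induction, all chords of $g^n(Y)$ lie in $\mathcal C$. So $g^n(Y)$ is a Lipschitz graph over a bounded subset of a $c$-plane, and its $c$-volume is bounded by a constant. The area formula and \eqref{e_point} give
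\[
\mathrm{vol}_c(Y)\exp\Bigl(\sum_{j<n}J(f^j(x))-2\varepsilon n-o(n)\Bigr)\le C .
\]
Summing over the records shows that the left side of \eqref{e_crit} is at most $2\varepsilon$. Since $\varepsilon$ is arbitrary, the proof is complete.
\end{proof}

\subsection{The borderline case}
We lower the volume growth of all orbits of a horseshoe at once.

\begin{lem}\label{lower}
Let $r\ge2$, and let $\Lambda$ be a horseshoe of $f\in\Diff^r(M)$ with a dominated splitting $E\oplus F$, $\dim F=c$. There are $g$ arbitrarily $C^r$-close to $f$ with
\[
\sup_{x\in\Lambda}\bigl(\chi_c(g,x_g)-\chi_c(f,x)\bigr)<0 .
\]
\end{lem}

\begin{proof}
Split $\Lambda$ into finitely many disjoint compact pieces of diameter less than $\delta$. Take a smooth vector field which, near each piece, equals $y\mapsto-y$ in normal coordinates centered at a point of that piece. Let $h_\varepsilon$ be its flow and put $g=f\circ h_\varepsilon$, where $\varepsilon$ is small depending on $\delta$. The constants below do not depend on $\delta$.

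Orbits in $\Lambda_g$ are $O(\delta\varepsilon)$-pseudo-orbits of $f$. Lipschitz shadowing and expansivity give $\dist(y_g,y)=O(\delta\varepsilon)$ for $y\in\Lambda$. Identify nearby tangent spaces by parallel transport. Since $f$ is $C^2$,
\[
Dg(y_g)=e^{-\varepsilon}\bigl(Df(y)+O(\delta\varepsilon)\bigr).
\]
The bundle $F$ is the fixed point of a uniformly contracting graph transform. It therefore depends in a Lipschitz way on the cocycle, and it is unchanged by scalar factors. Hence the logarithm of the Jacobian along $F$ changes by $-c\varepsilon+O(\delta\varepsilon)$ at every point. For small $\delta$, the lemma follows from \eqref{e_dom}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B} and Corollary \ref{surf}]
Necessity is Proposition \ref{obstr}. If \eqref{e_crit} holds, Lemma \ref{lower} gives $g\in\mathcal N_c^r(\Lambda)$ arbitrarily close to $f$ with $\chi_c(g,x_g)<0$. Apply Theorem \ref{A} to $g$.

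For the corollary, take $c=d=2$. Periodic measures are dense among the invariant measures of $\Lambda$. Thus \eqref{e_crit} holds for all points of $\Lambda$ if and only if it holds for the periodic ones.
\end{proof}

\subsection{Generic diffeomorphisms}
We use the following results on the $C^1$ topology.
\begin{enumerate}[(G1)]
\item Generically, all periodic points are hyperbolic and their chain recurrence classes are their homoclinic classes \cite{BC04}.
\item Generically, in every non-trivial homoclinic class $H(p)$, the saddles homoclinically related to $p$ with simple positive multipliers are dense \cite[Proposition 2.3]{ABCDW07}.
\item If a non-trivial class $H(p)$ has no dominated splitting with $\dim F$ equal to the unstable index of $p$, a small perturbation creates a homoclinic tangency for the orbit of $p$ \cite{Go10}.
\item Given $f$ and $\varepsilon>0$, there is $n$ with the following property \cite[Section 3]{BoB12}. Consider an orbit of period at least $n$, with real multipliers and no $n$-dominated splitting with $\dim F=i$. Its derivative cocycle has an $\varepsilon$-small path of perturbations along which the $i$th and $(i+1)$st exponents move monotonically toward each other until they agree. The other exponents stay fixed.
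\item If a small path of cocycles over a saddle orbit remains hyperbolic, its endpoint is realized by a small perturbation of $f$ which preserves a given homoclinic relation \cite{Go16}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{C}]
Countably many pairs, each consisting of an isolating neighborhood and an open set of diffeomorphisms, account for all horseshoes and their continuations. It suffices to treat one pair.

Let $\mathcal D_i$ be the set of $g$ for which the chain recurrence class of $\Lambda_g$ has a dominated splitting with $\dim F=i$. For $i\ne u$, let $\mathcal P_i$ be the set of $g$ for which $\Lambda_g$ is homoclinically related to a saddle as in (F2) for this $i$. These sets are open.

Let $\mathcal L_{i,n}$ consist of those $g\in\mathcal D_i$ for which some $g'\in\mathcal D_i$ at distance less than $1/n$ satisfies $\sup_x(\chi_i(g',x_{g'})-\chi_i(g,x_g))<0$. This set is open, because on $\mathcal D_i$ the function $\chi_i(g,x_g)$ is continuous in $g$, uniformly in $x$. It is dense in $\mathcal D_i$, because it contains the $C^2$ elements by Lemma \ref{lower}.

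A generic $f$ satisfies (G1) and (G2), avoids the boundaries of all $\mathcal D_i$ and $\mathcal P_i$, and lies in every $\mathcal L_{i,n}$ if it lies in $\mathcal D_i$. Fix such an $f$ and put $c=\dim F$. Necessity follows from Proposition \ref{obstr}.

Assume \eqref{e_crit}. Then $c>u$, since otherwise $F$ would lie in the unstable bundle on $\Lambda$. By the definition of $F$, we have $f\notin\mathcal D_i$ for $i<c$.

Let $i<c$ and $i\ne u$. Uniform domination passes to closures. So, for every $n$, (G2) gives a saddle related to $\Lambda$, of period at least $n$ and with simple positive multipliers, which has no $n$-dominated splitting with $\dim F=i$. The path in (G4) stays hyperbolic, since the two moving exponents have the same sign. The two corresponding multipliers stay separated in modulus from the others, so their product remains positive. At the end they are non-real conjugates or a double real eigenvalue, and an arbitrarily small further change makes them non-real. By (G5), $f\in\overline{\mathcal P_i}$, and hence $f\in\mathcal P_i$.

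It follows that $\Lambda$ is contained in a horseshoe satisfying (F2), and this persists near $f$. Since $f\notin\overline{\mathcal D_u}$, properties (G1) and (G3) show that tangencies of $\Lambda_g$ are dense near $f$. Thus $f$ is an interior point of $\mathcal N_c^1(\Lambda)$. Finally, $f\in\mathcal L_{c,n}$ for all $n$, so there are $g'$ arbitrarily close to $f$ with $\chi_c(g',x_{g'})<0$. Theorem \ref{A} applies to them.
\end{proof}

\section{Proof of Theorem \ref{D}}\label{S6}

We recall the model of \cite[Subsection 3.1 and Section 10]{KNS24} and then add one branch to it. Its constants satisfy
\[
0<\lambda_{\mathrm{ss}}<\lambda_0<\tfrac12<\lambda_1<1<\lambda_0+\lambda_1,\qquad \lambda_\uu>2,\qquad \lambda_0\lambda_1\lambda_\uu^2<1 .
\]
Let $\varepsilon_0>0$ be small, put $I_0=[-\varepsilon_0,1+\varepsilon_0]$, and use coordinates $(x_1,x_2,x_3,x')$ with $x'\in\R^{d-3}$. Let $\mathbb V_0$, $\mathbb H$ and $\mathbb V_1$ be the products of $I_0^{d-1}$ with the $x_1$-intervals
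\[
[-\varepsilon_0,\lambda_\uu^{-1}+\varepsilon_0],\qquad[\tfrac12-\varepsilon_0,\tfrac12+\varepsilon_0],\qquad[1-\lambda_\uu^{-1}-\varepsilon_0,1+\varepsilon_0].
\]
The model is given by
\begin{align*}
f_0|_{\mathbb V_0}&=(\lambda_\uu x_1,\ \lambda_{\mathrm{ss}}x_2,\ \lambda_0x_3,\ \lambda_{\mathrm{ss}}x'),\\
f_0|_{\mathbb V_1}&=(\lambda_\uu(1-x_1),\ 1-\lambda_{\mathrm{ss}}x_2,\ \lambda_1x_3+1-\lambda_1,\ \lambda_{\mathrm{ss}}x'),\\
f_0^2|_{\mathbb H}&=\bigl(-\alpha_1(x_1-\tfrac12)^2+\alpha_2x_3+\mu,\ \alpha_3(x_2-\tfrac12)+\tfrac12,\ \alpha_4(x_1-\tfrac12)+\tfrac12,\ \tfrac12x'\bigr).
\end{align*}
With $\alpha_1,\dots,\alpha_4$ and $\mu$ chosen as there, the three maps preserve orientation and have disjoint images. The maximal invariant set $\Lambda$ in $\mathbb V_0\cup\mathbb V_1$ is a blender-horseshoe with a $C^1$-robust homoclinic tangency \cite{KNS23,KNS24,BD12}. This property depends only on the displayed maps. Here $u=1$, so every $f\in\Diff^r(M)$ which is $C^1$-close to $f_0$ is an interior point of $\mathcal N_2^r(\Lambda_f)$.

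\begin{proof}[Proof of {\rm(2)} and {\rm(3)}]
On $\Lambda$, the $(x_1,x_3)$-plane is the bundle $F$ of the unique dominated splitting with $\dim F=2$. By \eqref{e_dom},
\[
\chi_2(f_0,x)=\log(\lambda_\uu\lambda_1)-\kappa(x)\log(\lambda_1/\lambda_0).
\]
For $f$ near $f_0$, the numbers $\chi_2(f,x_f)$ are uniformly close to these. So Theorem \ref{A} gives (2), and Theorem \ref{B} gives the first assertion of (3). The second follows from Proposition \ref{obstr}, since $\lambda_\uu\lambda_1>1$ and domination on the chain recurrence class persists.
\end{proof}

\begin{proof}[Proof of {\rm(1)}]
Choose a compact interval $I_2\subset(\lambda_\uu^{-1}+\varepsilon_0,\frac12-\varepsilon_0)$, and let $\zeta$ be the increasing affine map from $I_2$ onto $[-2\varepsilon_0,1+2\varepsilon_0]$. On $\mathbb V_2=I_2\times I_0^{d-1}$, set
\[
f_0|_{\mathbb V_2}=\bigl(\zeta(x_1),\ \tfrac12-\delta x_3,\ \tfrac14+\delta x_2,\ \delta^2x'\bigr),
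\]
with $\delta>0$ small. The second coordinate separates the image from $f_0(\mathbb V_0)$ and $f_0(\mathbb V_1)$, and the third separates it from $f_0^2(\mathbb H)$. Place the intermediate image $f_0(\mathbb H)$ away from all these boxes and images, preserving orientation.

We have now defined an orientation preserving embedding of five disjoint boxes in a coordinate ball. By the disc theorem, it extends to a smooth diffeomorphism $f_0$ of $M$.

The maximal invariant set $\Gamma$ in $\mathbb V_0\cup\mathbb V_1\cup\mathbb V_2$ is a horseshoe on three symbols containing $\Lambda$. Its fixed point in $\mathbb V_2$ has one expanding multiplier, the pair $\pm\delta\sqrt{-1}$, and $d-3$ multipliers equal to $\delta^2$. Hence $\Gamma$ is $3$-flexible, and this persists in a $C^1$-neighborhood. On $\mathbb V_0\cup\mathbb V_1$, in the Euclidean metric,
\[
\|\wedge^3Df_0\|\le\lambda_\uu\lambda_1\lambda_{\mathrm{ss}}<\lambda_\uu\lambda_1\lambda_0<1 .
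\]
So $\chi_3(f,x)<0$ for every $f$ sufficiently $C^1$-close to $f_0$ and every $x\in\Lambda_f$. Theorem \ref{A} with $c=3$ completes the proof.
\end{proof}

\appendix
\section{Arcs of homoclinic tangency}\label{App}

The following statement is due to \cite{GTS07} on surfaces and to \cite{MT26} in general. We include a proof in our setting. It follows their strategy of multiplying tangencies and then combining them to raise the order of contact.

\begin{prop}\label{arc}
Let $g$ and $p$ be as in Lemma \ref{base}, and let $r<\infty$. A smooth $C^r$-small perturbation, supported away from the base orbits, creates an arc contained in both invariant manifolds of the orbit of $p$.
\end{prop}

In the chart at $p$, let $\sigma>1$ be the smallest eigenvalue of $A_\uu$ and $\lambda<1$ the largest eigenvalue of $A_\st$. Let $e$ and $e'$ be the corresponding coordinate vectors. Then $\sigma^mA_\uu^{-m}$ and $\lambda^{-m}A_\st^m$ converge to the coordinate projections onto $\R e$ and $\R e'$.

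Call a tangency \emph{generic} if $\partial_\xi G^\uu$ has corank one at the exit point and the following holds. Let $v$ span its kernel, and let $\omega$ be a non-zero covector annihilating its image. We require that
\[
\omega(e),\qquad\omega(\partial_\eta G^\uu e'),\qquad\omega(\partial_\xi^2G^\uu(v,v)),\qquad\text{and the $e$-component of }v
\]
are all non-zero. By (S), every tangency can be made generic. In the next two lemmas, (S) also allows us to leave finitely many other tangency orbits unchanged.

\begin{lem}\label{two}
A small perturbation replaces a generic tangency by two distinct orbits of tangency.
\end{lem}

\begin{proof}
Let $(\xi_0,0)$ and $(0,\eta_0)$ be the exit and entrance points. Consider graphs $\eta=Y(\xi)$ near the former and $\xi=X(\eta)$ near the latter, with $X,Y$ small in the $C^3$-norm. The map $G+(\mu e,0)$ makes them tangent precisely when
\[
\Psi(\xi)=G^\uu(\xi,Y(\xi))+\mu e-X(G^\st(\xi,Y(\xi)))
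\]
satisfies $\Psi=0$ and $\det D\Psi=0$ at some point. By genericity, the implicit function theorem solves these equations for $(\xi,\mu)$. Applying $\omega$ to the linearized first equation gives
\[
\mu(X,Y)=\frac{\omega(X(\eta_0))-\omega(\partial_\eta G^\uu\,Y(\xi_0))}{\omega(e)}+o(\|X\|+\|Y\|).
\]

Take two distinct transverse homoclinic orbits. The entrance point of the first lies on a graph $\eta=Y_*(\xi)$ in the unstable manifold. The exit point of the second lies on a graph $\xi=X_*(\eta)$ in the stable manifold. By (S), we may assume that the $e'$-component $\beta$ of $Y_*(0)$ and the $e$-component $\alpha$ of $X_*(0)$ are non-zero. We may also translate $Y_*$ by $\varepsilon e'$, for $\varepsilon$ in a small fixed interval about $0$. The iterates of these graphs are
\begin{align*}
Y_i(\xi)&=A_\st^i\bigl(Y_*(A_\uu^{-i}\xi)+\varepsilon e'\bigr)=\lambda^i\bigl((\beta+\varepsilon)e'+o(1)\bigr),\\
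X_j(\eta)&=A_\uu^{-j}X_*(A_\st^j\eta)=\sigma^{-j}\bigl(\alpha e+o(1)\bigr),
\end{align*}
where the errors are in $C^3$ and uniform in $\varepsilon$. Put $k=\omega(\partial_\eta G^\uu e')/\omega(e)$. Since $\log\sigma/\log\lambda$ is irrational, we can let $i,j\to\infty$ with $\sigma^j\lambda^i\to|\alpha/(k\beta)|$.

If $\alpha k\beta>0$, consider $\sigma^j(\mu(X_j,Y_i)-\mu(0,0))$. If $\alpha k\beta<0$, consider $\sigma^j(\mu(X_j,0)-\mu(0,Y_i))$. In either case, this continuous function of $\varepsilon$ converges uniformly to $-\alpha\varepsilon/\beta$. So it has a zero which tends to $0$. At this zero, one small value of $\mu$ makes two pairs of graphs tangent. Each of the resulting homoclinic orbits passes once through the neighborhood of $(\xi_0,0)$ that we use, one on the graph of $Y_i$ and the other on $\{\eta=0\}$. Hence they are distinct.
\end{proof}

Say that a homoclinic orbit has \emph{order at least $n$} if $G^\uu(\gamma(t))=O(t^{n+1})$ for some regular curve $\gamma$ in $\Wu_\loc(p)$ with $\gamma(0)$ the exit point. Every tangency has order at least $1$. We extend $t$ to a smooth function near the exit point.

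\begin{lem}\label{raise}
Given an orbit of order at least $n\ge1$ and a distinct generic tangency, a small perturbation creates an orbit of order at least $n+1$.
\end{lem}

\begin{proof}
Let $G_1,G_2$ be the two transition maps. Adding to $G_1^\uu$ a small term which vanishes on $\gamma$, we may assume that the image of $\partial_\xi G_1^\uu$ is a hyperplane not containing $e$. After replacing $\gamma(t)$ by $\gamma(t)+t^{n+1}\xi'$ for a suitable $\xi'$,
\[
G_1(\gamma(t))=\bigl(\alpha t^{n+1}e+O(t^{n+2}),\ \eta(t)\bigr).
\]
If $\alpha=0$, we are done. Otherwise use (S) to make the $e'$-component $\beta$ of $\eta'(0)\ne0$ non-zero.

Let $(\xi_2,0)$ be the exit point of the second orbit. By genericity, the manifold $S=\{G_2^\uu=0\}$ has a parametrization
\[
(\tau,\widehat\eta)\longmapsto\bigl(\xi_2+\Xi(\tau,\widehat\eta),\ \Theta(\tau,\widehat\eta)e'+\widehat\eta\bigr),
\]
where $\widehat\eta$ ranges over the stable coordinates other than $e'$, and
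\[
\Xi=\tau v+O(\tau^2+|\widehat\eta|),\qquad\Theta=b\tau^2+O(|\tau|^3+|\widehat\eta|),\qquad b\ne0 .
\]

Let $m\to\infty$ and $\rho\to0$, and put $\delta^2=\rho\lambda^m$. Translate $S$ by $(0,A_\st^m\eta(0)-\delta^2be')$; this is a small change of $G_2$. We look for $\xi_m(t)$ such that $A_p^m(\xi_m(t),\eta(t))$ lies in the translated manifold. The equations are
\[
A_\st^m(\eta(t)-\eta(0))+\delta^2be'=\Theta(\tau,\widehat\eta)e'+\widehat\eta,\qquad
\xi_m=A_\uu^{-m}(\xi_2+\Xi(\tau,\widehat\eta)).
\]
Rescale by $t=\rho\widetilde t$ and $\tau=\delta\widetilde\tau$. The first equation gives $\widehat\eta=o(\delta^2)$, with all derivatives in $\widetilde t$. Its $e'$-component, divided by $\delta^2$, converges in $C^\infty$ to $\beta\widetilde t+b=b\widetilde\tau^2$. So near $\widetilde t=0$ there are solutions converging in $C^\infty$ to $\widetilde\tau=\pm(1+\beta\widetilde t/b)^{1/2}$, for either sign.

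All Taylor coefficients of this square root are non-zero, and so is the $e$-component of $v$. For $1\le j\le n+1$, the $j$th Taylor coefficient of $\xi_m$ at $t=0$ is therefore
\[
\delta\sigma^{-m}\rho^{-j}(\pm c_je+o(1)),\qquad c_j\ne0 .
\]
Choose the sign so that $\pm c_{n+1}$ has the sign of $\alpha$, and define $\rho$ by
\[
\rho^{n+1/2}=\lambda^{m/2}\sigma^{-m}|c_{n+1}/\alpha| .
\]
Then $\rho\to0$, as required. The coefficient of order $n+1$ tends to $\alpha e$, and all lower ones, including $\xi_m(0)$, tend to zero.

Thus the $(n+1)$-jet of $\xi_m$ converges to that of $G_1^\uu\circ\gamma$. Adding a small polynomial in $t$ to $G_1^\uu$ makes the two jets equal. The orbit with transition map $G_2\circ A_p^m\circ G_1$ then has order at least $n+1$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{arc}]
Repeated use of Lemma \ref{two} gives $r$ distinct generic tangencies. Repeated use of Lemma \ref{raise} then gives an orbit of order at least $r$. Let $\psi$ be a bump function on $\R$ equal to $1$ near $0$. The function $\psi(t/\varepsilon)G^\uu(\gamma(t))$ has $C^r$-norm $O(\varepsilon)$. By (S), we can subtract it from $G^\uu$. Then $G^\uu\circ\gamma$ vanishes near $t=0$.
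\end{proof}

\begin{thebibliography}{ABCDW07}

\bibitem[ABCDW07]{ABCDW07} F. Abdenur, C. Bonatti, S. Crovisier, L. J. D\'iaz and L. Wen, Periodic points and homoclinic classes, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 1--22.

\bibitem[B22]{B22} P. G. Barrientos, Historic wandering domains near cycles, \emph{Nonlinearity} 35 (2022), 3191--3208.

\bibitem[BB23]{BB23} P. Berger and S. Biebler, Emergence of wandering stable components, \emph{J. Amer. Math. Soc.} 36 (2023), 397--482.

\bibitem[BoB12]{BoB12} J. Bochi and C. Bonatti, Perturbation of the Lyapunov spectra of periodic orbits, \emph{Proc. Lond. Math. Soc.} 105 (2012), 1--48.

\bibitem[BV05]{BV05} J. Bochi and M. Viana, The Lyapunov exponents of generic volume-preserving and symplectic maps, \emph{Ann. of Math.} 161 (2005), 1423--1485.

\bibitem[BC04]{BC04} C. Bonatti and S. Crovisier, R\'ecurrence et g\'en\'ericit\'e, \emph{Invent. Math.} 158 (2004), 33--104.

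\bibitem[BD12]{BD12} C. Bonatti and L. J. D\'iaz, Abundance of $C^1$-robust homoclinic tangencies, \emph{Trans. Amer. Math. Soc.} 364 (2012), 5111--5148.

\bibitem[BDP03]{BDP03} C. Bonatti, L. J. D\'iaz and E. R. Pujals, A $C^1$-generic dichotomy for diffeomorphisms: weak forms of hyperbolicity or infinitely many sinks or sources, \emph{Ann. of Math.} 158 (2003), 355--418.

\bibitem[Bo75]{Bo75} R. Bowen, \emph{Equilibrium states and the ergodic theory of Anosov diffeomorphisms}, Lecture Notes in Math. 470, Springer, 1975.

\bibitem[CV01]{CV01} E. Colli and E. Vargas, Non-trivial wandering domains and homoclinic bifurcations, \emph{Ergodic Theory Dynam. Systems} 21 (2001), 1657--1681.

\bibitem[GTS07]{GTS07} S. Gonchenko, D. Turaev and L. Shilnikov, Homoclinic tangencies of arbitrarily high orders in conservative and dissipative two-dimensional maps, \emph{Nonlinearity} 20 (2007), 241--275.

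\bibitem[Go07]{Go07} N. Gourmelon, Adapted metrics for dominated splittings, \emph{Ergodic Theory Dynam. Systems} 27 (2007), 1839--1849.

\bibitem[Go10]{Go10} N. Gourmelon, Generation of homoclinic tangencies by $C^1$-perturbations, \emph{Discrete Contin. Dyn. Syst.} 26 (2010), 1--42.

\bibitem[Go16]{Go16} N. Gourmelon, A Franks' lemma that preserves invariant manifolds, \emph{Ergodic Theory Dynam. Systems} 36 (2016), 1167--1203.

\bibitem[KLNS26]{KLNS26} S. Kiriki, X. Li, Y. Nakano and T. Soma, A robust obstruction to full strong pluripotency for wild blender-horseshoes, arXiv:2604.24063.

\bibitem[KLNSV25]{KLNSV25} S. Kiriki, X. Li, Y. Nakano, T. Soma and E. Vargas, Takens' Last Problem and strong pluripotency, \emph{Nonlinearity} 38 (2025), 085007.

\bibitem[KNS23]{KNS23} S. Kiriki, Y. Nakano and T. Soma, Historic and physical wandering domains for wild blender-horseshoes, \emph{Nonlinearity} 36 (2023), 4007--4033.

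\bibitem[KNS24]{KNS24} S. Kiriki, Y. Nakano and T. Soma, Pluripotency of wandering dynamics, arXiv:2404.00337.

\bibitem[KS17]{KS17} S. Kiriki and T. Soma, Takens' last problem and existence of non-trivial wandering domains, \emph{Adv. Math.} 306 (2017), 524--588.

\bibitem[MT26]{MT26} D. Mints and D. Turaev, High order tangencies, paratangencies, and universal dynamics, arXiv:2611.29561.

\bibitem[Pi99]{Pi99} S. Yu. Pilyugin, \emph{Shadowing in dynamical systems}, Lecture Notes in Math. 1706, Springer, 1999.

\bibitem[Si74]{Si74} K. Sigmund, On dynamical systems with the specification property, \emph{Trans. Amer. Math. Soc.} 190 (1974), 285--299.

\bibitem[ST26]{ST26} T. Soma and S. Tomizawa, $C^1$-robust strong pluripotency for blender-horseshoes, arXiv:2608.22784.

\bibitem[St58]{St58} S. Sternberg, On the structure of local homeomorphisms of Euclidean $n$-space, II, \emph{Amer. J. Math.} 80 (1958), 623--631.

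\bibitem[T08]{T08} F. Takens, Orbits with historic behaviour, or non-existence of averages, \emph{Nonlinearity} 21 (2008), T33--T36.

\bibitem[Y26]{Y26} K. Yamamoto, Homoclinic tangency of codimension 2 and historic wandering domains, arXiv:2602.14535.

\end{thebibliography}

\end{document}
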